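# Patience and the Stability of Decentralized Constitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a society in which one voting rule decides both ordinary motions and its own replacement. When voters are myopic and challengers may treat voters unequally, the known characterizations leave only dictatorships and rules close to them. We ask whether foresight can protect a democracy. Our voters have unbiased i.i.d. preferences, discount the future by a factor $\delta$, and amend the rule according to an equilibrium process of coalition formation in the sense of Konishi & Ray (2003). We determine, asymptotically, how much patience every decentralized rule requires. (i) A rule in which no voter has much power can be permanent when $\delta$ is above $1-\rho$, and cannot when $\delta$ is below it. Here $\rho$ is the normalized Euclidean norm of the Banzhaf powers in the rule's cheapest winning coalition. This holds for Weighted Majority Games, for Simple Games, and for every domain in between. (ii) There is a phase transition at $\delta^*=1-1/\sqrt2\approx0.293$. Above it, in every large society, simple majority defeats all amendments in some equilibrium. Below it, every stable rule gives some voter constant power and loses a constant fraction of the attainable welfare gain.

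**Keywords:** Social Choice · Stable Constitutions · Coalition Formation · Voting Power

## 1 Introduction

Barberà & Jackson [3] and Koray [10] initiated the study of voting rules that would not vote to replace themselves. If only anonymous rules may be proposed and voters are alike ex ante, simple majority passes this test. It fails once unequal rules are allowed, because a bare majority can disenfranchise everyone else. Azrieli & Kim [2] and Gafni [8] show that the failure is pervasive. For instance, Gafni proves that with unbiased i.i.d. voters and worst-case tie-breaking, dictatorships are the only self-maintaining simple games.

These results concern voters who look one amendment ahead. A voter who helps to exclude half of society today may be excluded tomorrow. Gafni asks whether this fear can support good rules, and finds computational evidence for it with four and five voters. The case of a general number of voters is left open there.

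The difficulty is that the threat of exclusion must itself be credible. Deviators choose the rule under which all later amendments are decided. They can therefore protect themselves with weights, vetoes or extra chambers, and they can compensate vulnerable allies in advance. A positive result has to handle every such design.

### 1.1 Related Work

**Stable Constitutions.** We use the utilities and domains of Gafni [8], where the utilities go back to Rae [14]. The forward-looking notion of [8] is an undiscounted one, based on stable sets and inspired by Chwe [7]. We use the discounted equilibrium of Konishi & Ray [9] instead. It always exists on a finite state space, and at $\delta=0$ it gives back myopic self-maintenance.

**Dynamic Political Games.** Lagunoff [11] studies rules that select their successors. Acemoglu, Egorov & Sonin [1] characterize stable constitutions for very patient players under acyclicity assumptions. Our domains admit voting cycles. Jeon & Hwang [15] study bargaining with endogenous voting weights, and find that power concentrates in one or two hands. The idea that fear of later exclusion can sustain broad sharing appears in Bowen & Zahran [4], where the voting rule is fixed. We know of no earlier result that finds the patience a rule needs when any weighted majority game may replace it.

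**Boolean Functions.** Our geometric tools adapt known ideas. Lemma 1 is a version of the $2/\pi$ theorem (see [12, Chapter 5]). Lemma 3 is a robust form of Chow's uniqueness argument [6], in the spirit of O'Donnell & Servedio [13].

### 1.2 Our Approach and Contribution

Among voters with little individual power, the attainable power vectors essentially form a Euclidean ball. A challenger can use the whole ball to reward a winning coalition for one period. Comparing this reward with what the coalition already has gives a necessary condition for stability.

Our main result, Theorem 1, is that this condition is also asymptotically sufficient. No way of entrenching the deviators improves on the one-period reward. Theorem 2 derives the phase transition, and shows that asymptotically no decentralized rule needs less patience than simple majority. In Section 4 we compute the threshold for several familiar constitutions.

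## 2 Model

There are $n$ voters. Their preferences over a motion form a uniformly random vector $x\in\{-1,1\}^n$. We set $\operatorname{sign}(0)=-1$. For a vector $v$, we write $v_S$ for $v$ with the coordinates outside $S$ set to zero, and $\|v\|$ for its Euclidean norm. Vector inequalities, including strict ones, hold in every coordinate.

**Definition 1 (Domains).** A *simple game* is a non-constant monotone function $f:\{-1,1\}^n\to\{-1,1\}$. A coalition $S$ *wins* in $f$ if $f=1$ when exactly the members of $S$ vote $1$. A *weighted majority game* has nonnegative weights and a threshold of at least half the total weight, and a coalition wins if its weight exceeds the threshold. We denote the two classes by $D_S$ and $D_W$. A *domain* is any $D$ with $D_W\subseteq D\subseteq D_S$.

**Definition 2 (Power).** The *power vector* of $f$ is $b(f)=\mathbb E[x f(x)]\ge0$. The rule is *$\tau$-decentralized* if $\|b(f)\|_\infty\le\tau$.

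The coordinate $b_i(f)$ is the probability that voter $i$ is pivotal, i.e., her Banzhaf power. Her ex-ante utility is $\Pr[f(x)=x_i]=(1+b_i(f))/2$, so we use $b_i(f)$ as her per-period payoff. Simple majority, $\mathrm{Maj}_n=\operatorname{sign}(\sum_i x_i)$, maximizes the sum of the utilities. By symmetry it also maximizes their product, the Nash welfare.

A *process* is a Markov transition matrix $p$ on $D$. For $\delta\in[0,1)$, its *value function* is the unique solution of
$$V(g)=(1-\delta)\,b(g)+\delta\sum_{z\in D}p(g,z)V(z).\tag{1}$$

Any coalition $S$ that wins in $g$ can move from $g$ to any $z\in D$. The move is *profitable* if $V_i(z)\ge V_i(g)$ for all $i\in S$, and *strictly profitable* if all these inequalities are strict. It is *efficient* if no $z'\in D$ has $V_i(z')>V_i(z)$ for all $i\in S$.

**Definition 3 (Equilibrium [9]).** A process is an *equilibrium* if for every $g\in D$:

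1. If $z\ne g$ and $p(g,z)>0$, then $z$ is a profitable and efficient move for some coalition that wins in $g$.
2. If some coalition that wins in $g$ has a strictly profitable move, then $p(g,g)=0$, and some strictly profitable and efficient move has positive probability.

**Definition 4.** A rule $f\in D$ is *$\delta$-self-maintaining* if $p(f,f)=1$ in some equilibrium.

With $\delta=0$ we have $V=b$, and Definition 4 becomes self-maintenance with status-quo tie-breaking, as in [8].

## 3 Results for Forward-Looking Voters

### 3.1 The Critical Discount Factor

Let $\gamma=\sqrt{2/\pi}$.

**Definition 5.** The *price* of a rule $f$ is
$$\rho(f)=\frac1\gamma\,\min\{\|b(f)_S\|: S\text{ wins in }f\}.$$

**Theorem 1.** *For every $\delta\in(0,1)$ and $\varepsilon>0$ there is $\tau>0$ such that the following holds for every $n$, every domain $D$, and every $\tau$-decentralized $f\in D$.*

*(i) If $\delta\le1-\rho(f)-\varepsilon$, then $f$ is not $\delta$-self-maintaining.*

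*(ii) If $\delta\ge1-\rho(f)+\varepsilon$, then $f$ is $\delta$-self-maintaining. Moreover, the equilibrium can be chosen so that for every $g\neq f$, the coalition $\{i:V_i(g)\ge V_i(f)\}$ loses in $f$.*

In case (ii), every amendment of $f$ therefore fails even if all indifferent voters support it.

### 3.2 The Geometry of Power

Let $Z=\{\mathbb E[x\varphi(x)]:\ \varphi:\{-1,1\}^n\to[-1,1]\}$, and let $Z_+$ be its nonnegative part. The compact convex set $Z_+$ contains every power vector, and hence every value $V(g)$. The support function of $Z$ is $N(\lambda)=\mathbb E|\lambda\cdot x|$, so $Z$ is the unit ball of the norm
$$\|v\|_Z=\max\{\lambda\cdot v:N(\lambda)=1\}.$$
Khintchine's inequality gives
$$\|\lambda\|/2\le N(\lambda)\le\|\lambda\|,\qquad \|v\|\le\|v\|_Z\le2\|v\|.$$

Both $N$ and $\|\cdot\|_Z$ are invariant under permutations and sign changes. They are thus monotone in the absolute values of the coordinates. In particular, if $v\ge0$ is supported on $S$, the maximum above is attained at some $\lambda\ge0$ supported on $S$.

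We prove the next three lemmas in Appendix A.

**Lemma 1.** *There is an absolute constant $C$ such that $\big|\|v\|_Z-\|v\|/\gamma\big|\le C\sqrt{\|v\|_\infty}$ whenever $\|v\|\le1$.*

**Lemma 2.** *Let $\theta>0$, and let $n$ be large in terms of $\theta$. For every $\ell\ge0$ with $\|\ell\|_Z\le1-\theta$, there are positive weights $w$ such that $h=\operatorname{sign}(w\cdot x)\in D_W$ has $b(h)>\ell$.*

**Lemma 3.** *For all $\eta,\zeta>0$ there is $\theta^*=\theta^*(\eta,\zeta)>0$ with the following property. Let $v\in Z$ satisfy $\|v-u\|_Z\le1-\eta$ for some $u$ with $\|u\|\le1$ and $\|u\|_\infty\le\theta^*$. Let $v'\in Z$. Then $\|v-v'\|\le\zeta$ in each of these cases:*

*(a) Some $\lambda$ with $N(\lambda)=1$ has $\lambda\cdot v\ge1-\theta^*$ and $\lambda\cdot v'\ge1-\theta^*$.*

*(b) $v'\ge v\ge0$ and $\|v\|_Z\ge1-\theta^*$.*

*Proof of Theorem 1(i).* Let $S$ attain the price, and put $\ell=b(f)_S/(1-\delta)$. Then $\|\ell\|\le\gamma(1-\varepsilon)$, so Lemma 1 gives $\|\ell\|_Z\le1-\varepsilon/2$ for small $\tau$. Some voter has power at least $2^{1-n}$, so a small $\tau$ also forces $n$ to be large.

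Take $h$ from Lemma 2. In any process with $p(f,f)=1$, every $i\in S$ has
$$V_i(h)\ge(1-\delta)b_i(h)>b_i(f)=V_i(f).$$
This violates the second equilibrium condition. ∎

Appendix B proves part (ii) in three steps.

- *Exclusion.* At any rule that spreads power widely, we draw a random winning coalition to make the next amendment. We tune each voter's chance of being left out so that those who gain relative to $f$ do not form a winning coalition of $f$.
- *Delivery.* The drawn coalition moves efficiently, and this could raise its members' values too much. We construct *caretaker* rules, which credibly pay the members their reservation values and pass almost all the surplus to a negligible group. Lemma 3 then forces any efficient improvement to have nearly the same payoffs.
- *Consistency.* A fixed-point argument makes these expectations correct at all rules simultaneously.

### 3.3 The Phase Transition

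**Theorem 2.** *Let $\delta^*=1-1/\sqrt2$. The following holds in every domain.*

*(i) If $\delta^*<\delta<1$, then $\mathrm{Maj}_n$ is $\delta$-self-maintaining for all $n\ge n_0(\delta)$.*

*(ii) If $0<\delta<\delta^*$, there are $\tau,\theta>0$, depending only on $\delta$, such that every $\delta$-self-maintaining rule $f$ has a voter of power greater than $\tau$. For $n\ge n_0(\delta)$, it also has*
$$\sum_i b_i(f)\le(1-\theta)\sum_i b_i(\mathrm{Maj}_n).$$

*Proof.* By Stirling's formula, $b_i(\mathrm{Maj}_n)\sim\gamma/\sqrt n$. The smallest winning coalitions have $\lfloor n/2\rfloor+1$ members. Hence $\rho(\mathrm{Maj}_n)\to1/\sqrt2$, and (i) follows from Theorem 1(ii).

For (ii), we show that every $\tau$-decentralized simple game satisfies
$$\rho(f)\le1/\sqrt2+O(\sqrt\tau).\tag{2}$$
Write $a=b(f)$. If $\Pr[f=1]\le1/16$, Bessel's inequality gives $\|a\|^2\le\operatorname{Var}f\le1/4<\gamma^2/2$, and (2) follows.

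Otherwise, a uniformly random coalition $S$ wins with probability greater than $1/16$. The variable $\|a_S\|^2$ has mean $\|a\|^2/2$ and variance at most $\tau^2/4$. By Chebyshev's inequality, some winning $S$ has $\|a_S\|^2\le\|a\|^2/2+2\tau$. Lemma 1 gives $\|a\|\le\gamma(1+C\sqrt\tau)$, which proves (2).

Theorem 1(i) now gives the first claim of (ii). For the second, take $\theta=\theta^*(1,\tau/2)$, and apply Lemma 3(a) with $v=u=b(\mathrm{Maj}_n)$ and $\lambda=\mathbf 1/N(\mathbf 1)$. For large $n$, a rule violating the inequality would have $\|b(f)-b(\mathrm{Maj}_n)\|\le\tau/2$. It would then be $\tau$-decentralized, contradicting the first claim. ∎

## 4 Extensions and Discussion

### 4.1 Comparing Constitutions

When all voters have equal power, the price is that power times the square root of the smallest winning size, divided by $\gamma$. Stirling's formula gives the following limits as $n\to\infty$. For the two-chamber and two-tier rules, the domain must contain the rule, e.g., $D=D_S$.

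| Rule | Power of a voter | Smallest winning size | Critical $\delta$ |
|---|---|---|---|
| Simple majority | $\gamma/\sqrt n$ | $n/2$ | $1-1/\sqrt2\approx0.293$ |
| Quota $(n+k\sqrt n)/2$, fixed $k\ge0$ | $\gamma e^{-k^2/2}/\sqrt n$ | $n/2$ | $1-e^{-k^2/2}/\sqrt2$ |
| Majority in both of two equal chambers | $\gamma/\sqrt{2n}$ | $n/2$ | $1/2$ |
| Majority of $\sqrt n$ equal districts ($\sqrt n$ odd) | $\gamma^2/\sqrt n$ | $n/4$ | $1-1/\sqrt{2\pi}\approx0.601$ |
| Two-thirds majority | exponentially small | $2n/3$ | $1$ |

When a supermajority governs ordinary motions as well as amendments, it leaves voters with almost no power to lose. No fixed $\delta<1$ sustains it in a large society.

### 4.2 The Role of Expectations

Definition 4 asks for some equilibrium. One cannot ask for all of them.

**Proposition 1.** *Under the assumptions of Theorem 1(ii), there is also an equilibrium with $p(f,f)<1$.*

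The proof is at the end of Appendix B. Thus patience makes a permanent democracy possible, but its survival still depends on what voters expect.

### 4.3 Conclusion and Future Directions

A moderate amount of foresight reverses the myopic impossibility results: the welfare-optimal rule can be stable without a separate amendment rule and without an anonymity restriction. Several questions remain.

(i) We fix $\delta$ and let $n$ grow, and our bounds on $n$ are very large. We do not settle the undiscounted stable-set problem of [8].

(ii) Off the equilibrium path, our construction uses non-minimal coalitions and indifferent members, as Definition 3 allows. A specific proposal protocol may have a different threshold.

(iii) We do not treat biased or correlated beliefs, and we do not classify the stable rules that have powerful voters.

## A Missing Proofs for the Geometry of Power

We use two standard consequences of the Berry–Esseen theorem [12, Section 5.2]. There is an absolute constant $C_0$ such that for $\lambda\ne0$, $t\in\mathbb R$ and $\zeta\ge0$,
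$$\Pr[|\lambda\cdot x-t|\le\zeta]\le\frac{\zeta+2\|\lambda\|_\infty}{\|\lambda\|},\tag{3}$$
$$\big|N(\lambda)-\gamma\|\lambda\|\big|\le C_0\|\lambda\|_\infty.\tag{4}$$

*Proof of Lemma 1.* Assume $v\neq0$, and let $t=\|v\|_\infty\le 1$. By (4),
$$\|v\|^2\le\|v\|_ZN(v)\le\gamma\|v\|_Z\|v\|+2C_0t\|v\|,$$
which gives the lower bound on $\|v\|_Z$.

For the upper bound, let $N(\lambda)=1$, and let $\lambda'$ keep the coordinates of $\lambda$ of absolute value at most $\sqrt t$. The other coordinates contribute at most $t\|\lambda\|^2/\sqrt t\le4\sqrt t$ to $\lambda\cdot v$. Since $N(\lambda')\le1$, (4) gives $\gamma\|\lambda'\|\le1+C_0\sqrt t$. Hence $\lambda\cdot v\le\|v\|(1+C_0\sqrt t)/\gamma+4\sqrt t$. ∎

*Proof of Lemma 2.* Let $R$ consist of the $m=\lceil\sqrt n\rceil$ voters with the smallest $\ell_i$. Each has $\ell_i\le2/\sqrt n$. Give $k=\lceil5\log_2n\rceil$ of them the weights $1+2^{-1},\dots,1+2^{-k}$, and give the rest of $R$ weight $1$. Let $U=\sum_{j\in R}w_jx_j$. The $k$ special weights have distinct subset sums, so every atom of $U$ has probability at most $n^{-5}$.

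For $i\notin R$, put $\ell'_i=\ell_i+n^{-4}$. Consider the convex function
$$\lambda\mapsto\mathbb E|\lambda\cdot x+U|-\lambda\cdot\ell'$$
on vectors supported outside $R$. For large $n$ it is at least $\theta N(\lambda)/2$, so it has a minimizer $\lambda$. The subgradient condition says that $\ell'_i=\mathbb E[x_i\varphi]$ for all $i\notin R$. Here $\varphi$ takes values in $[-1,1]$, and equals $h=\operatorname{sign}(\lambda\cdot x+U)$ wherever $\lambda\cdot x+U\ne0$.

It follows that $|b_i(h)-\ell'_i|\le2n^{-5}$. Thus $b_i(h)>\ell_i\ge0$ for $i\notin R$, which also forces $\lambda_i>0$. Set $w_i=\lambda_i$ for these voters.

It remains to treat $R$. We have $w\cdot b(h)=N(w)$ and $\|b(h)_{[n]\setminus R}\|_Z\le1-\theta/2$. Therefore
$$\sum_{j\in R}w_jb_j(h)\ge N(w)-(1-\theta/2)N(\lambda)\ge\theta N(w)/2\ge\theta\sqrt m/4.$$
The special voters contribute at most $2k=o(\sqrt m)$ to this sum. The other members of $R$ have equal power, which is thus at least $\theta/(5\sqrt m)>2/\sqrt n$. The special voters are heavier, so they have at least as much power. ∎

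*Proof of Lemma 3.* Case (b) follows from (a) by choosing $\lambda\ge0$ that attains $\|v\|_Z$.

For (a), write $\theta=\theta^*$. We have $\lambda\cdot u\ge\eta-\theta$. Let $\lambda'$ keep the coordinates of $\lambda$ of absolute value at most $\sqrt\theta$. The others contribute at most $4\sqrt\theta$ to $\lambda\cdot u$, so $\|\lambda'\|\ge\eta/2$ for small $\theta$. Conditioning on the other coordinates and using (3), we get
$$\Pr[|\lambda\cdot x|\le\sqrt\theta]\le6\sqrt\theta/\eta.$$

Let $\psi=\operatorname{sign}(\lambda\cdot x)$, and write $v=\mathbb E[x\varphi]$. Then $\mathbb E[|\lambda\cdot x|\,|\varphi-\psi|]=1-\lambda\cdot v\le\theta$. By Bessel's inequality,
$$\|v-\mathbb E[x\psi]\|^2\le2\,\mathbb E|\varphi-\psi|\le2\sqrt\theta+24\sqrt\theta/\eta.$$
The same bound holds for $v'$. Choose $\theta$ so that it is at most $\zeta^2/4$. ∎

## B Missing Proofs for Patient Voters

### B.1 Constants and Safe Values

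Fix $f$ as in Theorem 1(ii). Write $a=b(f)$ and $r=\gamma\rho(f)\ge\gamma(1-\delta+\varepsilon)$. The *mass* of a coalition $S$ is $\|a_S\|^2$. Every coalition of mass less than $r^2$ loses in $f$.

Choose $s\in(0,1/4)$ with
$$\frac{(1-\delta)^2(\gamma+s)^2}{(1-2s)^2}+3s\le\gamma^2(1-\delta+\varepsilon)^2,\tag{5}$$
and put $\beta=s^2/3$. Then choose positive constants
$$c,\quad\mu,\quad\eta_1,\quad\eta_2,\quad\omega,\quad1/M,\quad\theta,\quad\tau$$
in this order, each sufficiently small in terms of $\delta,\varepsilon,s$ and its predecessors. Put $\kappa=1-\theta$ and $m=\lceil1/\tau\rceil$. Since $\varepsilon\gamma\le\|a\|\le\tau\sqrt n$, both $1/n$ and $m/n$ tend to zero with $\tau$.

We use the seminorm $|v|_a=\sum_i a_i|v_i|$, which is at most $\|v\|$, and the following terms.

- A vector $u$ is *flat* if $\|u\|\le1$ and $\|u\|_\infty\le\sqrt\tau$.
- A *pad* is a nonnegative multiple $u$ of the indicator of $m$ voters, with $\|u\|\le1$. A pad is flat, and has $|u|_a\le\tau\sqrt m\le2\sqrt\tau$.
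- A *forecast* is a vector $t\ge0$ such that $\{i:t_i>(1-s)a_i\}$ has mass at most $r^2-s$. By (5), zero is a forecast.
- A vector $v$ is *$\zeta$-safe* if $|(v-t)^+|_a\le\zeta$ for some forecast $t$.

If $v_i\ge a_i$ and $t_i\le(1-s)a_i$, then $a_i(v_i-t_i)\ge sa_i^2$. So for a $2\beta$-safe $v$, the coalition $\{i:v_i\ge a_i\}$ has mass at most $r^2-s+2\beta/s<r^2$. That is,
$$v\text{ is }2\beta\text{-safe}\quad\Longrightarrow\quad\{i:v_i\ge a_i\}\text{ loses in }f.\tag{6}$$

For a rule $g$, let $A=\{i:b_i(g)\le\mu\}$, and let $B$ be its complement. Then $|B|\le\mu^{-2}$. We call $g$ *broad* if $\|b(g)_A\|\ge c$, and *narrow* otherwise. A narrow rule has
$$|b(g)|_a\le c+\tau/\mu\le2c.\tag{7}$$

### B.2 The Exclusion Lottery

**Lemma 4.** *Every broad rule $g$ has a random winning coalition $S$, with inclusion probabilities $\bar\pi_i=\Pr[i\in S]$, such that:*

*(a) The vector $t^g$ with $t^g_i=(1-\delta)b_i(g)/(1-\delta\bar\pi_i)$ is a forecast.*

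*(b) Every realization has $\|b(g)_S\|_Z\le1-2\eta_1/(1-\delta)$.*

*Proof.* Write $b=b(g)$ and $q=c^2/4$. Bessel's inequality, applied to $g-\mathbb E[g\mid x_B]$, gives $\mathbb E\operatorname{Var}(g\mid x_B)\ge c^2$. Hence for some value of $x_B$, each outcome of $g$ has conditional probability at least $q$. Fix this value, and let $J\subseteq B$ be its set of supporters.

**(Construction.)** For $i\in A$ with $a_i>0$, let
$$\nu_i=\frac{(1-\delta)b_i}{(1-2s)a_i}.$$
Draw independent numbers $\pi_i$ for $i\in A$. If $1/2<\nu_i<1$, let $\pi_i=1-\nu_i$ with probability $1/(2\nu_i)$, and $\pi_i=1$ otherwise. For every other $i\in A$, let $\pi_i=1/2$. In all cases $\mathbb E\pi_i=1/2$.

Call $i$ *bought* if $\nu_i>1-\pi_i$. This has probability at most $\nu_i^2$. Indeed, the claim is immediate unless $1/2<\nu_i<1$, and in that range it follows from $\nu^3-\nu+1/2>0$ on $[0,1]$. By Lemma 1, $\|b_A\|\le\gamma+s$. The mass of the bought voters thus has mean at most $(1-\delta)^2(\gamma+s)^2/(1-2s)^2$, and variance at most $\tau^2$. By (5) and Chebyshev's inequality, it is at most $r^2-2s$, except with probability at most $\tau^2/s^2$.

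Given $\pi$, let $S$ consist of $J$ and of each $i\in A$ independently with probability $\pi_i$. Let $\mathcal E$ be the event that $S$ wins in $g$ and $\|b_{A\setminus S}\|^2\ge q$. Unconditionally, $S\cap A$ is uniform. So $\|b_{A\setminus S}\|^2$ has mean at least $2q$ and variance at most $\mu^2/4$, and
$$\Pr[\mathcal E]\ge q-\mu^2/(4q^2)\ge3q/4.$$
Thus $\Pr[\mathcal E\mid\pi]\ge q/2$ with probability at least $q/4>\tau^2/s^2$. Fix such a $\pi$ whose bought mass is at most $r^2-2s$. Our random coalition is $S$ conditioned on this $\pi$ and on $\mathcal E$.

**(Part (a).)** Apply Bessel's inequality to the indicator of $\mathcal E$ under the product measure given by $\pi$. This yields
$$\sum_{i\in A}(\bar\pi_i-\pi_i)^2\le\frac1{4\Pr[\mathcal E\mid\pi]}\le\frac1{2q}.$$
Call $i$ *exceptional* if $i\in B$ or $|\bar\pi_i-\pi_i|>s(1-\delta)$. The number of exceptional voters is bounded independently of $\tau$, so their mass is at most $s$.

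If $a_i>0$ and $i$ is neither exceptional nor bought, then
$$1-\delta\bar\pi_i\ge(1-s)(1-\delta\pi_i)\ge(1-s)\nu_i.$$
Hence $t^g_i\le(1-2s)a_i/(1-s)\le(1-s)a_i$. The exceptional and bought voters together have mass at most $r^2-s$, so $t^g$ is a forecast.

**(Part (b).)** Fix a realization $S$, and fix $\lambda\ge0$ supported on $S$ with $N(\lambda)=1$. Put $\alpha=\|\lambda_A\|$ and
$$\Delta=1-\lambda\cdot b=\mathbb E\big[\,|\lambda\cdot x|-g(x)\,\lambda\cdot x\,\big].$$
The integrand is nonnegative. We bound $\Delta$ from below in two ways.

First, we claim that $\Delta\ge q^2\alpha/192$. Any $\pm1$-valued function $\psi$ of $x_S$ differs from $g$ with probability at least $q/4$, because
$$4\Pr[g\ne\psi]=\mathbb E(g-\psi)^2\ge\|b_{A\setminus S}\|^2\ge q.$$
We may assume $\alpha>0$. There are two cases.

- *$\|\lambda_A\|_\infty\le q\alpha/24$.* Conditioning on $x_B$, (3) gives $\Pr[|\lambda\cdot x|\le q\alpha/24]\le q/8$. Taking $\psi=\operatorname{sign}(\lambda\cdot x)$, we get $\Delta\ge2(q\alpha/24)(q/8)$.
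- *$\lambda_i>q\alpha/24$ for some $i\in A$.* Take $\psi=\operatorname{sign}(\lambda\cdot x-\lambda_ix_i)$. The event that $i$ is not pivotal in $g$ and $g\ne\psi$ does not depend on $x_i$. Its probability is at least $q/4-\mu\ge q/8$. On the half of this event where $x_i=\psi$, the integrand is at least $2\lambda_i$. So $\Delta\ge2(q\alpha/24)(q/16)$.

Second, with probability at least $p_0=q2^{-1/\mu^2}$, the vector $x_B$ takes the value fixed above and $g=-1$. On this event the integrand is at least $2\lambda\cdot x=2\|\lambda_J\|_1+2\lambda_A\cdot x$. Since $\|\lambda\|\ge1$, we have $\|\lambda_J\|_1\ge1-\alpha$. Hence $\Delta\ge2p_0-4\alpha$.

Use the second bound if $\alpha\le p_0/4$, and the first otherwise. In both cases $\Delta\ge q^2p_0/768\ge2\eta_1/(1-\delta)$. ∎

### B.3 Caretaker Rules

The next lemma shows how to keep a promise $y$. We arrange voters with similar promises on a ladder of slightly increasing powers. Later amendments need only permute the seats on each ladder.

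**Lemma 5.** *Let $y\ge0$ have $\|y\|_Z\le1-\eta_2$, and let $P$ be a set of $m$ voters. There are a pad $u$ on $P$ and a nonempty set $T(y,P)\subseteq D_W$ with these properties.*

*(a) Every $h\in T(y,P)$ has $\kappa b(h)>y+u$.*

*(b) Every $v\in Z$ with $v\ge y+u$ has $\|v-y-u\|\le\eta_2/2$.*

*(c) Let $h\in T(y,P)$, and let $v\in Z$ satisfy $v\ge\kappa b(h)$. Call voter $i$ tight if $v_i=\kappa b_i(h)$. There is a random pair $(S,h')$, with $S$ winning in $h$ and $h'\in T(y,P)$, such that:*

- *$\kappa b_i(h')\ge v_i$ for all $i\in S$, with at least one strict inequality;*
- *each tight voter belongs to $S$ with probability at least $1-2/n$.*

*Proof.* **(Construction.)** Let $d=\omega/\sqrt n$. Split the voters into classes $C_k=\{i:(k-1)d\le y_i<kd\}$ for $k\ge1$, and let $n_k=|C_k|$. At most $1+1/d$ classes are nonempty. Give the $j$-th member of $C_k$ the *rung* $(k+j/n_k)d$, and let $y'$ be the vector of rungs. Then
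$$y<y'\le y+2d\mathbf 1,\qquad y'\ge d\mathbf 1,\qquad\|y'\|_Z\le1-\eta_2+4\omega\le1-\eta_2/2.$$

Choose a nonnegative multiple $u$ of the indicator of $P$ so that $\ell=y'+u$ has $\|\ell\|_Z=\kappa^2$. As $0\le u\le\ell$, the vector $u$ is a pad. Lemma 2, applied to $\ell/\kappa$, gives a rule $h_0$ with $\kappa b(h_0)>\ell$. Let $T(y,P)$ consist of all images of $h_0$ under permutations of the voters that preserve every class and fix every member of $P$.

**(Parts (a) and (b).)** Every rung of a class exceeds every $y_i$ in that class, which gives (a). We have $y+u\in Z$ and $\|y+u\|_Z\ge\kappa^2-4\omega$. So (b) follows from Lemma 3(b) with $(\eta,\zeta)=(\eta_2,\eta_2/2)$.

**(Large coalitions win.)** Fix $h$ and $v$ as in (c). Permute $\ell$ along with $h_0$, and keep calling it $\ell$. Then $\kappa b(h)\ge\ell$, $\|\ell\|_Z=\kappa^2$ and $\|\ell-u\|_Z\le1-\eta_2/2$. As $\theta$ and $\tau$ were chosen after $M$, Lemma 3(b) gives
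$$\|v-\ell\|\le\omega/M^2,\qquad\|b(h)-\ell\|\le\omega/M^2.\tag{8}$$

Write $h=\operatorname{sign}(w\cdot x)$ with $w>0$ and $N(w)=1$. Then $w\cdot b(h)=1$ and $\|w\|\le2$. Put $\theta_1=\theta^*(\eta_2/2,\omega/2)$, which does not depend on $M$. By (8),
$$w\cdot\ell\ge1-2/M^2\ge1-\theta_1/2.$$
The point $\ell-d\mathbf 1$ lies in $Z$, at distance $\omega$ from $\ell$. So Lemma 3(a) forces $w\cdot(\ell-d\mathbf 1)<1-\theta_1$. Hence $d\|w\|_1>\theta_1/2$, and $\|w\|_1>\theta_1\sqrt n/2$.

By Cauchy–Schwarz, any set of at most $4n/M$ voters has weight at most $4\sqrt{n/M}<\|w\|_1/2$. Thus every coalition that omits at most $4n/M$ voters wins in $h$.

**(Permuting the seats.)** Let $X=P\cup\{i:v_i>\ell_i+d/M\}$. For each nonempty class let $L_k=\lfloor n_k/M\rfloor+1$. By (8), $|X|\le m+n/M^2$, and so
$$|X|+\sum_kL_k\le3n/M.$$
If $i\in C_k\setminus X$, and $j\in C_k$ is at least $L_k$ rungs above $i$, then
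$$\kappa b_j(h)\ge\ell_j>\ell_i+d/M\ge v_i.\tag{9}$$

In each class, list the non-tight voters outside $X$ by increasing rung. *Promote* each of them to the seat of the voter $L_k$ places later in the list, if there is one. The remaining voters on the list, at most $L_k$ of them, take the seats left empty.

Suppose someone is promoted. Let $h'$ be the resulting rule, and let $S$ consist of the tight voters and the promoted voters. Tight voters keep their seats, and promoted voters satisfy the strict inequality by (9). At most $3n/M$ voters are omitted, so $S$ wins.

Suppose nobody is promoted. Then all but $3n/M$ voters are tight and outside $X$. At least $n-6n/M\ge n/2$ of these voters $j$ have a tight classmate $i\notin X$ at least $L_k$ rungs below them. Choose such a $j$ uniformly, exchange the seats of $i$ and $j$, and let $S$ consist of all tight voters except $j$. Again $S$ wins, and (9) gives the strict inequality for $i$. Each tight voter is omitted with probability at most $2/n$. ∎

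We use two kinds of promise $y\ge0$:

- *First kind:* $\|y\|_Z\le1-\eta_1$, and $y$ is $\beta$-safe.
- *Second kind:* $\|y\|_Z\le1-\eta_2$, and $|y|_a\le\beta$. Such a $y$ is also $\beta$-safe.

A *caretaker* is a member of some $T(y,P)$ with $y$ of either kind. For each caretaker $h$, fix one such pair $(y,P)$, and say that $h$ has the same kind as $y$.

By Lemma 5(a) and (b), every $v\in Z$ with $v\ge\kappa b(h)$ lies within $\eta_2/2$ of $y+u$, and is therefore $2\beta$-safe. This applies to $v=b(h)$. Since $a$ is not $2\beta$-safe by (6), the rule $f$ is not a caretaker.

### B.4 Constraints on Values

Call $v$ *padded* if $\|v-u\|_Z\le1-\delta\eta_1$ for some flat $u$. This is a closed convex condition. From now on, "broad" and "narrow" refer only to rules other than $f$ and the caretakers. Define:

- $K_f=\{a\}$.
- For a caretaker $g$, $K_g=\{v\in Z:v\ge\kappa b(g)\}$.
- For a broad $g$, $K_g=\{v\in(1-\delta)b(g)+\delta Z_+:\ |(v-t^g)^+|_a\le\beta\text{ and }v\text{ is padded}\}$.
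- For a narrow $g$, $K_g=\{v\in(1-\delta)b(g)+\delta Z_+:\ |v|_a\le\beta\}$.

These are compact convex subsets of $Z_+$. They are nonempty: the first two contain $b(g)$, and the last two contain $(1-\delta)b(g)$. Let $K=\prod_{g\in D}K_g$. The definitions and Lemma 5(a) and (b) give the following facts.

- **(F1)** If $g\ne f$, every $v\in K_g$ is $2\beta$-safe.
- **(F2)** If $g$ is narrow or a caretaker of the second kind, every $v\in K_g$ has $|v|_a\le\beta+\eta_2$.
- **(F3)** For every other $g$, including $f$, every $v\in K_g$ is padded.

For (F3), note that $a$ is flat, and that a caretaker of the first kind has $\|v-u\|_Z\le1-\eta_1+\eta_2\le1-\delta\eta_1$.

Now let $V\in K$ be any candidate value function. We judge profitability and efficiency with respect to $V$. Since $D$ is finite, for every coalition $S$ and rule $h$ there is a rule $z$ that is efficient for $S$ and has $V(z)\ge V(h)$ on $S$. We call it an *efficient improvement* of $h$ for $S$.

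The *gain* of a move by $S$ from $g$ to $z$ is $\min_{i\in S}(V_i(z)-V_i(g))$. Let $G_g\ge0$ be the largest gain over all winning $S$ and all $z$, including $z=g$.

- A rule $z\ne g$ is *available* at $g$ if it is profitable and efficient for some winning coalition. It is *best* if this holds with gain $G_g$.
- The rule $g$ itself is available, and best, exactly when $G_g=0$.
- A lottery is *legal* at $g$ if it is supported on available rules and gives total probability at least $\tau$ to best rules.

A best rule always exists, by taking an efficient improvement if $G_g>0$. Being available and being best are closed conditions on $V$. Hence the legal lotteries form a correspondence with a closed graph and nonempty convex values.

**Lemma 6.** *Let $V\in K$ and $v=V(g)$, and let $S$ win in $g$. Suppose that either $g$ is broad and $\|v_S\|_Z\le1-2\eta_1$, or $g$ is narrow and $\|v_S\|_Z\le1-2\eta_2$. Then there are a rule $z$ available at $g$ and a pad $u$ with*
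$$\|V(z)-v_S-u\|\le\eta_2.$$

*Proof.* Let $P$ consist of the $m$ voters with the smallest $v_i$, and put $y=v_{S\cup P}$. Then $0\le y\le v$ and $\|y-v_S\|\le\sqrt{m/n}\le\eta_2/2$. So $y$ is a promise of the first kind if $g$ is broad, and of the second kind if $g$ is narrow.

Take $h\in T(y,P)$ and the pad $u$ of Lemma 5. As $h$ is a caretaker, $V(h)\ge\kappa b(h)>y+u$. Let $z$ be an efficient improvement of $h$ for the winning coalition $S\cup P$. The move to $z$ is strictly profitable for this coalition, so $z$ is available.

The vector $y+u$ vanishes outside $S\cup P$, so $V(z)\ge y+u$ in every coordinate. Lemma 5(b) completes the proof. ∎

**Lemma 7.** *Let $V\in K$, $g\in D$ and $v=V(g)$. There is a legal lottery at $g$, with expected value $W=\mathbb E V(z)$, such that $v'=(1-\delta)b(g)+\delta W$ satisfies $v+\xi(v'-v)\in K_g$ for all small $\xi>0$.*

*Proof.* Any lottery over available rules becomes legal if we mix in a best rule with probability $\tau$. This moves its expected value by at most $2\tau$ in norm, and preserves at least a $1-\tau$ fraction of each coordinate. We apply this modification in the last three cases below.

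**(The rule $f$.)** By (F1) and (6), no other rule is available, and $G_f=0$. Staying at $f$ is legal, and gives $v'=a$.

**(Caretakers.)** Draw $(S,h')$ from Lemma 5(c), and let $z$ be an efficient improvement of $h'$ for $S$. On $S$ we have $V(z)\ge V(h')\ge\kappa b(h')\ge v$, with a strict inequality for some member. So $z\ne g$, and $z$ is available. Every tight voter has
$$v'_i\ge\big[(1-\delta)+\delta\kappa(1-\tau)(1-2/n)\big]b_i(g)\ge\kappa b_i(g),$$
because $\tau+2/n\le(1-\delta)\theta$. The constraints of the other voters are slack at $v$, and $v'\in Z$. So a small step towards $v'$ stays in $K_g$.

**(Broad rules.)** Draw $S$ from Lemma 4. Since $v\in(1-\delta)b(g)+\delta Z$, Lemma 4(b) gives $\|v_S\|_Z\le1-2\eta_1$. Move to the rule given by Lemma 6. Then
$$W=\mathbb E v_S+\bar u+e,$$
where $\bar u$ is an average of pads and $\|e\|\le2\eta_2$.

By definition, $t^g_i=(1-\delta)b_i(g)+\delta\bar\pi_it^g_i$. Therefore
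$$v'_i-t^g_i=\delta\bar\pi_i(v_i-t^g_i)+\delta\bar u_i+\delta e_i,$$
which gives $|(v'-t^g)^+|_a\le\delta\beta+2\sqrt\tau+2\eta_2\le\beta$. Moreover, $\delta\bar u$ is flat, and
$$\|v'-\delta\bar u\|_Z\le(1-\delta)+\delta(1-2\eta_1+4\eta_2)\le1-\delta\eta_1.$$
Thus $v'\in K_g$.

**(Narrow rules.)** We find an available $z$ with $|V(z)|_a\le\beta+2\eta_2$. This suffices, since (7) then gives
$$|v'|_a\le(1-\delta)2c+\delta(\beta+2\eta_2+2\tau)\le\beta,$$
and so $v'\in K_g$.

If $G_g=0$, take $z=g$. Otherwise, some winning coalition $S$ has a strictly profitable and efficient move $z_0$. If $\|v_S\|_Z\le1-2\eta_2$, take $z$ from Lemma 6.

In the remaining case take $z=z_0$. If (F2) applies to $z_0$, we are done. Otherwise $V(z_0)$ is padded, by (F3). Choose $\lambda\ge0$ supported on $S$ with $N(\lambda)=1$ and $\lambda\cdot v>1-2\eta_2$. Profitability and $v\in(1-\delta)b(g)+\delta Z$ give, respectively,
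$$\lambda\cdot V(z_0)>1-2\eta_2,\qquad\lambda\cdot b(g)>1-\frac{2\eta_2}{1-\delta}.$$
Lemma 3(a), with $(\eta,\zeta)=(\delta\eta_1,c)$, yields $\|V(z_0)-b(g)\|\le c$. By (7), $|V(z_0)|_a\le3c\le\beta$. ∎

### B.5 The Equilibrium

*Proof of Theorem 1(ii).* For $V\in K$, let $\Phi(V)\subseteq Z^D$ be the set of right-hand sides of (1) obtained by choosing a legal lottery at every rule. This correspondence has a closed graph and nonempty convex values. We finish with the usual argument for inward maps (cf. Browder [5]).

For $Y\in Z^D$, let $\Pi Y$ be the point of $K$ nearest to $Y$, and define
$$\Psi(Y)=\{V'\in\Phi(\Pi Y):\ (Y-\Pi Y)\cdot(V'-\Pi Y)\le0\}.$$
Every $V''\in K$ satisfies $(Y-\Pi Y)\cdot(V''-\Pi Y)\le0$. So Lemma 7, applied at all rules with a common $\xi$, shows that $\Psi(Y)$ is nonempty. Also, $\Psi$ has a closed graph and convex values. Kakutani's theorem gives some $Y\in\Psi(Y)$. Then $\|Y-\Pi Y\|^2\le0$, so $V=Y$ lies in $K$ and $V\in\Phi(V)$.

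Let $p$ consist of legal lotteries that witness $V\in\Phi(V)$. Then $V$ solves (1), so it is the value function of $p$. Legality gives both conditions of Definition 3. Finally, $V(f)=a$. By (F1) and (6), for every $g\ne f$ the coalition $\{i:V_i(g)\ge V_i(f)\}$ loses in $f$. Hence $p(f,f)=1$. ∎

*Proof of Proposition 1.* We have $\|a\|_\infty\le\mu$ and $\|a\|\ge\varepsilon\gamma\ge c$, so $f$ is broad in the sense of Section B.1. Repeat Sections B.4 and B.5, treating $f$ like any other broad rule. In the resulting equilibrium, $V(f)$ is $2\beta$-safe, so $V(f)\ne a$ by (6). By (1), this rules out $p(f,f)=1$. ∎
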